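\documentclass[11pt]{article}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\Sph}{\mathbb S}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\Pp}{\mathsf P}
\newcommand{\Qq}{\mathsf Q}
\newcommand{\Kop}{\mathsf K}
\newcommand{\hop}{\mathsf h}
\newcommand{\TV}{\operatorname{TV}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Lip}{\operatorname{Lip}}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\1}{\mathbf 1}
\newcommand{\cA}{\mathcal A}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\cP}{\mathcal P}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\step}[1]{\par\medskip\noindent\textit{#1}}

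\title{Tensor Thresholds and Cycle Likelihood Limits\\ in Polynomial Spherical Kernel Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We find the exact strong-detection threshold, and the limiting testing error below it, for spherical kernel graphs whose connection function is a polynomial of bounded degree. Each of $n$ vertices receives a uniform point of $\Sph^{d-1}$, and the graph is tested against $G(n,p)$ with the same edge density. Let $\sum_k\beta_kZ_k$ be the zonal expansion of the standardized kernel, $\Kop$ its integral operator, and $N_k$ the multiplicity of degree $k$. Put
\[
 \Lambda_n=\sup_{0<q<1}\frac{\sum_k n\beta_k^2q^{2k}/(N_kd)}{-2\{\log(1-q)+q\}},
 \qquad
 s_n^2=\frac{n^3}6(\tr\Kop^3)^2+\frac{n^4}8(\tr\Kop^4)^2 .
\]
If $\liminf\Lambda_n>1$, total variation tends to one. If $\limsup\Lambda_n<1$, it equals $2\Phi(s_n/2)-1+o(1)$, and for bounded $s_n$ the log-likelihood ratio is asymptotically linear in the signed triangle and the signed four-cycle. The coefficients may have any signs, $n$ and $d$ may diverge at unrelated rates, and $p$ may be as small as $n^{a-1}$, for fixed $a>0$, when the connection function is $O(p)$. The threshold was previously known for the pure cubic kernel with $p=1/2$ and $n\le d^{O(1)}$. For each pure harmonic of degree at least four, total variation jumps from zero to one at an explicit constant.
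\end{abstract}

\section{Introduction}

\subsection{Why general kernels pose a new critical problem}

In a spherical kernel graph, two vertices are joined with a probability that depends on the inner product of their hidden positions. The detection problem, introduced for hard thresholds in \cite{BDER16}, asks whether such a graph can be told apart from an Erd\H{o}s--R\'enyi graph of the same density.

For dense polynomial kernels of bounded degree, Luo \cite{Luo26} showed that the answer changes when $n$ has the order of
\[
 n_*=\min\bigl\{|\tr\Kop^3|^{-2/3},\ (\tr\Kop^4)^{-1/2},\ d/\tr\Kop^2\bigr\},
\]
where $\Kop$ is the standardized kernel operator. The three terms come from triangles, four-cycles, and a search over all latent positions. That theorem does not decide the regime $n\asymp n_*$. Lin and Lu analyzed this regime for the pure quadratic kernel \cite{LL26a} and the pure cubic kernel \cite{LL26b}. In the cubic case they found a constant $r_{\rm tens}$ at which total variation jumps to one.

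A general kernel raises several further issues. Its harmonic layers carry information about the same positions, so they can reinforce one another. Their eigenvalues may have opposite signs, so the triangle signal can cancel. Moreover, one layer may govern the cycle counts while another governs the global search. Our aim is a single description of the critical regime that covers all these cases.

\subsection{Main results}

Write the standardized kernel as $\sum_{k\le\ell}\beta_kZ_k$, and set
\begin{equation}
 r_{k,n}=\frac{n\beta_k^2}{N_kd},\qquad
 \Lambda_n=\sup_{0<q<1}\frac{\sum_kr_{k,n}q^{2k}}{-2\{\log(1-q)+q\}},\qquad
 s_n^2=\frac{\tau_3^2}6+\frac{\tau_4^2}8,
 \label{eq:parameters}
\end{equation}
where $\tau_j=n^{j/2}\tr\Kop^j$. With $\Phi$ the standard normal distribution function, Theorem~\ref{thm:main} states that
\[
 \TV=\begin{cases}2\Phi(s_n/2)-1+o(1),&\limsup\Lambda_n<1,\\ 1-o(1),&\liminf\Lambda_n>1.\end{cases}
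\]
It also gives the log-likelihood expansion in the first case. Theorem~\ref{thm:free} gives the exact growth rate of the likelihood ratio in the second.

For $p=1/2$ and a pure cubic kernel, $\Lambda_n=r_{3,n}/r_{\rm tens}$. We then recover the critical theorem of \cite{LL26b} without its condition $n\le d^A$, whose removal was asked for there. For a pure kernel of degree $k\ge4$, we obtain a zero--one transition at
\begin{equation}
 r_k^\star=\min_{0<q<1}\frac{-2\{\log(1-q)+q\}}{q^{2k}} .
 \label{eq:rstar}
\end{equation}
We also obtain the limiting total variation for fixed smooth kernels at the scale $d\asymp n^{3/4}$ identified by Mao, Wu, and Xu \cite{MWX26}.

\subsection{Proof strategy}

The proof has a global part at order $nd$ and a local part at order one. This division, and the truncation joining the two parts, follow \cite{LL26b}. Each part is proved by a different method here.

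The global part is a replica-symmetric formula. The overlap matrix of layer $k$ has side $N_k$, which can be of order $n/d$, and we must show that it is nearly scalar. We add Gaussian side information and use the fact that the second moment of the posterior mean is increasing in the signal-to-noise matrix. A matrix perturbation is thereby trapped between two scalar perturbations. Differentiability in finitely many scalar parameters then forces every overlap matrix to be nearly $q^kI/N_k$, with a common $q$. The limiting free energy solves a first-order equation, and convexity identifies it.

The local part bounds the second moment over pairs of samples with small overlap. We first prove a coarse bound by isolating the vertices that feel a large field. We then add the vertices one at a time. In the resulting recursion only triangles and four-cycles survive, and the bound $e^{s_n^2}+o(1)$ follows. Disjoint unions of these cycles already account for this much $L^2$ mass, which determines the likelihood.

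\subsection{Relation to previous work}

The closest results are \cite{LL26b,Luo26}. Luo's theorem also allows bounded $d$, which we do not treat, and that paper lists critical constants and sparse quartic models among its open questions. For hard thresholds, Mao and Wee \cite{MW26} determine the dense critical likelihood, and \cite{DMSWX26} treats polynomial average degrees. Huang and Li \cite{HL26} find detection scales for fixed kernels that need not be smooth.

Several tools come from earlier work. Observation-dependent truncation appears in \cite{PWB20,LL26b}. From \cite{LL26b} we also take Lemma~\ref{lem:mgf}, the covering of overlap matrices by Maurey's empirical method, and the use of a random split of the vertices. The comparison of Bernoulli and Gaussian observations is the channel-universality argument of \cite{KXZ16}. Adding vertices successively is the cavity method \cite{Tal11}, and matching a second moment with cycle counts is the idea behind small subgraph conditioning \cite{Jan95}.

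Replica-symmetric formulas are known for finite-rank matrices \cite{LM19}, spherical tensors \cite{JLM20}, and some models of growing rank \cite{Ree20,BKR24}. The Hamilton--Jacobi viewpoint is due to Mourrat \cite{Mou20}, and selecting the solution by convexity is due to Chen, Mourrat, and Xia \cite{CMX22}. Chen and Issa \cite{CI25} relate differentiability to overlap concentration at finite rank. Lemma~\ref{lem:overlap} provides such a relation for the growing harmonic features used here.

\subsection{Organization}

Section~\ref{sec:model} fixes the model, and Section~\ref{sec:results} states the results. Section~\ref{sec:critical} derives them from one lemma and two propositions. These are proved in Appendices~\ref{app:regular}, \ref{app:variational}, and~\ref{app:local}, respectively.

\section{The polynomial model and notation}
\label{sec:model}

\subsection{Harmonic layers}

Let $\sigma_d$ be the uniform law on $\Sph^{d-1}$ and $\rho_n=\sigma_d^{\otimes n}$. For $k\ge1$, the spherical harmonics of degree $k$ form an irreducible representation of the orthogonal group, of dimension $N_k\sim d^k/k!$. An orthonormal basis, divided by $\sqrt{N_k}$, gives a map $u_k:\Sph^{d-1}\to\mathbb R^{N_k}$ with
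\[
 \langle u_k(x),u_k(y)\rangle=Z_k(\langle x,y\rangle),\quad \|u_k\|=1,\quad
 \E u_k=0,\quad \E u_ku_k^{\mathsf T}=I/N_k .
\]
We take $u_1(x)=x$. As $d\to\infty$, the coefficients of the polynomial $Z_k$ converge to those of $t^k$; see \cite{DX13} for these facts. In particular $u_k$ is Lipschitz, uniformly in $d$. For a function $Z$ of the inner product we write $Z(x,y)=Z(\langle x,y\rangle)$.

We use two standard inequalities.
\begin{itemize}
\item[(H)] A polynomial $f$ of bounded degree on a product of boundedly many spheres satisfies $\|f\|_q\le C_q\|f\|_2$ for each fixed $q<\infty$ \cite{Bec92}.
\item[(C)] On any product of copies of $\Sph^{d-1}$, with the Euclidean metric,
$\Prob\{|\varphi-\E\varphi|>t\}\le2\exp\{-cdt^2/\Lip(\varphi)^2\}$ \cite[Chapter~5]{Mec19}. Hence $\E e^{\varphi^2}\le2e^{2\E\varphi^2}$ when $\Lip(\varphi)^2/d$ is small enough.
\end{itemize}
Gaussian concentration, Bernstein's inequality, the bounded differences inequality, symmetrization, and contraction are used in their usual forms \cite{BLM13}.

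\subsection{Graph model and testing notation}

Draw $X\sim\rho_n$. Given $X$, let the edge indicators $A_{ij}$, $i<j$, be independent with means $K(X_i,X_j)$. Call the graph law $\Pp_n$, and put $p=\E K(X_1,X_2)$ and $\Qq_n=G(n,p)$. Fix an integer $\ell\ge1$ and $a\in(0,1/2]$. We let $n\to\infty$ and $d=d_n\to\infty$, and assume that $K=K_n$ is a polynomial with
\begin{equation}
 \deg K\le\ell,\qquad 0\le K\le\min\{1,p/a\}\ \text{ on }[-1,1],\qquad n^{a-1}\le p\le1-a .
 \label{eq:assumption}
\end{equation}
When $p\in[a,1-a]$, this allows every polynomial connection function of degree at most $\ell$.

Constants $c,C$ may depend on $\ell$, $a$, and other quantities held fixed, but not on $n$ or $d$. Inequalities are asserted for large $n$. A sequence is \emph{negligible} if it is $O(n^{-j})$ for every fixed $j$.

Define
\[
 Y_{ij}=\frac{A_{ij}-p}{\sqrt{p(1-p)}},\qquad
 \kappa=\frac{K-p}{\sqrt{p(1-p)}}=\sum_{k=1}^\ell\beta_kZ_k .
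\]
Since $|\kappa|\le C\sqrt p$ and $Z_k\to t^k$, we have $|\beta_k|\le C\sqrt p$. The likelihood ratio is $L_n=d\Pp_n/d\Qq_n=\int L_x\,d\rho_n(x)$, where $L_x=\prod_{i<j}\{1+Y_{ij}\kappa(x_i,x_j)\}$. For two samples $x,x'$, put
\begin{equation}
 \begin{aligned}
 W(x,x')&=\E_{\Qq_n}L_xL_{x'}=\prod_{i<j}\{1+\kappa(x_i,x_j)\kappa(x_i',x_j')\},\\
 H(x,x')&=\sum_{i<j}\kappa(x_i,x_j)\kappa(x_i',x_j').
 \end{aligned}
 \label{eq:W}
\end{equation}
Each factor of $W$ is the mean of a nonnegative variable, so $0\le W\le e^H$.

\subsection{Spectral and cycle identities}

The operator $\Kop$ with kernel $\kappa$ acts on degree $k$ by $\beta_k/N_k$. Thus $\tau_j=n^{j/2}\sum_k\beta_k^jN_k^{1-j}$, and $\tau_2=d\sum_kr_{k,n}$. For an edge set $\Gamma$, let $Y_\Gamma=\prod_{e\in\Gamma}Y_e$. These variables are orthonormal under $\Qq_n$. If $\Gamma$ is a union of vertex-disjoint cycles of lengths $j_1,j_2,\dots$, integrating the positions gives
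\begin{equation}
 \E_{\Pp_n}Y_\Gamma=\prod_i\tr\Kop^{j_i}.
 \label{eq:cycle}
\end{equation}
For $j=3,4$, let $\widehat C_j$ be the sum of $Y_\Gamma$ over all $j$-cycles, scaled to have variance one under $\Qq_n$.

\section{Main results}
\label{sec:results}

The first theorem gives the testing limits on both sides of $\Lambda_n=1$.

\begin{theorem}[Testing polynomial kernels]
\label{thm:main}
Assume \eqref{eq:assumption}, and define $\Lambda_n,s_n$ by \eqref{eq:parameters}.
\begin{itemize}
\item[(i)] If $\limsup\Lambda_n<1$, then $\TV(\Pp_n,\Qq_n)=2\Phi(s_n/2)-1+o(1)$. If also $s_n=O(1)$, then
\begin{equation}
 \log L_n=\frac{\tau_3}{\sqrt6}\,\widehat C_3+\frac{\tau_4}{\sqrt8}\,\widehat C_4-\frac{s_n^2}2+o_{\Qq_n}(1).
 \label{eq:expansion}
\end{equation}
\item[(ii)] If $\liminf\Lambda_n>1$, or if $s_n\to\infty$, then $\TV(\Pp_n,\Qq_n)\to1$.
\end{itemize}
\end{theorem}

The four-cycle term cannot be dropped. For the kernel $\kappa=\{(d/N_2)^{2/3}Z_1-Z_2\}/4$ of \cite{Luo26}, with $p=1/2$ and $n\asymp d^{17/6}$, one has $\tau_3=0$, $\tau_4\asymp1$, and $\Lambda_n\to0$.

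The second theorem evaluates the likelihood ratio at order $nd$.

\begin{theorem}[Growth rate of the likelihood ratio]
\label{thm:free}
Assume \eqref{eq:assumption} and $r_{k,n}\to r_k\in[0,\infty)$ for each $k\le\ell$. Then, in $\Pp_n$-probability,
\[
 \frac{\log L_n}{nd}\longrightarrow
 \max_{0\le q<1}\Bigl[\frac14\sum_kr_kq^{2k}+\frac12\{\log(1-q)+q\}\Bigr].
\]
\end{theorem}

We record two consequences of Theorem~\ref{thm:main}.

\begin{corollary}[Pure layers]
\label{cor:pure}
Assume \eqref{eq:assumption}, $\kappa=\beta Z_k$ with $k\ge3$, and $n\beta^2/(N_kd)\to r\in[0,\infty]$. With $r_k^\star$ as in \eqref{eq:rstar},
\[
 \TV(\Pp_n,\Qq_n)\longrightarrow
 \begin{cases}
 2\Phi(r^{3/2}/2)-1,&k=3,\ r<r_3^\star,\\
 0,&k\ge4,\ r<r_k^\star,\\
 1,&r>r_k^\star.
 \end{cases}
\]
\end{corollary}

Numerically, $r_3^\star\approx5.27$ and $r_4^\star\approx6.15$. Layers do reinforce one another: $r_3=r_4=3$ gives strong detection, as one sees by taking $q=0.92$ in \eqref{eq:parameters}.

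\begin{corollary}[Fixed smooth kernels]
\label{cor:smooth}
Let $K:[-1,1]\to(0,1)$ be a fixed $C^6$ function, not necessarily a polynomial, and let $n^3/d^4\to b\in(0,\infty)$. Then
\[
 \TV(\Pp_n,\Qq_n)\to2\Phi(s/2)-1,\qquad s^2=\frac{b\,K'(0)^6}{6K(0)^3\{1-K(0)\}^3}.
\]
\end{corollary}

\section{Testing at the critical scale}
\label{sec:critical}

Until the completion of Theorem~\ref{thm:main}, and in all appendices, we assume
\begin{equation}
 r_{k,n}\to r_k\in[0,\infty),\qquad 1\le k\le\ell .
 \label{eq:limits}
\end{equation}
Call the layers in $\cA=\{k:r_k>0\}$ \emph{active}, and put
\[
 \xi(q)=\sum_kr_kq^{2k},\qquad
 \psi(t)=\max_{0\le q<1}\Bigl[\frac t4\xi(q)+\frac12\{\log(1-q)+q\}\Bigr].
\]
Because $-2\{\log(1-q)+q\}\ge q^2$, the sequence $\Lambda_n$ converges to the supremum $\Lambda$ formed with the $r_k$. We have $\psi(t)=0$ when $t\Lambda\le1$, and $\psi(t)>0$ otherwise.

\subsection{Regular samples and the two main estimates}

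Set
\[
 \epsilon=a/100,\qquad T=1+\tau_2,\qquad \mu=\ell n^\epsilon\sqrt{T/n}.
\]
From $\tau_2\le Cd$, $\tau_2\le Cnp/d$, and $np\ge n^a$ we get
\begin{equation}
 T\le C\min\{d,\sqrt{np}\},\qquad \mu/\sqrt p\le Cn^{-24\epsilon}.
 \label{eq:mu}
\end{equation}
For a sample $x$, let $U_k=U_k(x)$ be the $n\times N_k$ matrix with rows $u_k(x_i)^{\mathsf T}$. Let $U_{k,E}$ consist of the rows indexed by $E\subseteq[n]$.

\begin{lemma}[Regular samples]
\label{lem:regular}
For each $\eta_0>0$ there is $\alpha>0$ such that the set $\cG$ of samples satisfying
\begin{align}
 |Z_k(x_i,x_j)|&\le n^\epsilon N_k^{-1/2}&&(k\le\ell,\ i\ne j),\label{eq:R1}\\
 \|U_k\|_\op^2&\le2n/N_k+\log^2(nd)&&(k\le\ell),\label{eq:R2}\\
 \|U_{k,E}\|_\op^2&\le\eta_0n/N_k&&(k\in\cA,\ |E|\le\alpha n)\label{eq:R3}
\end{align}
has negligible complement under $\rho_n$. Condition \eqref{eq:R1} implies $\sum_k|\beta_kZ_k(x_i,x_j)|\le\mu$. For $k\in\cA$ we have $n/N_k\ge cd$, and $\|U_k\|_\op^2\le3n/N_k$ on $\cG$. For $k\le l$, uniformly on $\cG$,
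\begin{equation}
 |\beta_k\beta_l|\,\|U_l\|_\op^2=\begin{cases}O(d),&k=l\in\cA,\\ o(d),&\text{otherwise}.\end{cases}
 \label{eq:cross}
\end{equation}
\end{lemma}

Let $\pi=\rho_n(\,\cdot\mid\cG)$ and $L^\pi=\int L_x\,d\pi(x)$. The law $\pi$ is invariant under rotations and permutations, and $\|L_n-L^\pi\|_{L^1(\Qq_n)}\le2\rho_n(\cG^c)$. Define the overlaps
\[
 R_k(x,x')=\frac1n\sum_iu_k(x_i)u_k(x_i')^{\mathsf T},\qquad
 O(x,x')=\frac12\sum_{k\in\cA}r_kN_k\|R_k(x,x')\|_\HS^2 .
\]
On $\cG\times\cG$ we have $\|R_k\|_\op\le3/N_k$ for $k\in\cA$, and so $O\le C$.

\begin{proposition}[Tilted free energy]
\label{prop:tilt}
Fix $\eta_0,\eta>0$ and $\lambda\ge0$. Draw $X\sim\pi$, and then the graph given $X$. Outside an event of negligible probability,
\[
 \frac1{nd}\log\int L_x\,e^{\lambda nd\,O(X,x)}d\pi(x)\le\psi\bigl((1+\lambda)^2\bigr)+\eta,
 \qquad \frac1{nd}\log L^\pi\ge\psi(1)-\eta .
\]
\end{proposition}

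\begin{proposition}[Local partition-function bound]
\label{prop:local}
Suppose also that $s_n\to s<\infty$. If $\eta_0$ is small enough, there is $\delta>0$ such that the event $\cE=\{X,X'\in\cG,\ O(X,X')\le\delta\}$ satisfies
\[
 \limsup\E_{\rho_n\otimes\rho_n}[W\1_\cE]\le e^{s^2}.
\]
\end{proposition}

\subsection{Likelihood asymptotics below the threshold}
\label{subsec:below}

Suppose that $\Lambda<1$ and that $\tau_3$, $\tau_4$, and $p$ converge. Let $s=\lim s_n$, and take $\eta_0,\delta$ from Proposition~\ref{prop:local}. Norms in this subsection refer to $\Qq_n$.

\step{Step 1. Truncate the likelihood.}
Choose $\lambda>0$ with $(1+\lambda)^2\Lambda<1$, and put
\[
 J_x=\int\1_{\{O(x,x')>\delta\}}L_{x'}\,d\pi(x'),\qquad
 \overline L=\int L_x\1_{\{J_x\le e^{-\lambda\delta nd/2}\}}\,d\pi(x).
\]
The variable $J_X$ is at most $e^{-\lambda\delta nd}$ times the tilted integral in Proposition~\ref{prop:tilt}. Taking $\eta=\lambda\delta/2$ there shows that $J_X>e^{-\lambda\delta nd/2}$ has negligible probability. This probability equals $\E_{\Qq_n}(L^\pi-\overline L)$, so $\|L_n-\overline L\|_1$ is negligible. Splitting the double integral for $\overline L^2$ according to whether $O\le\delta$ gives
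\[
 \|\overline L\|_2^2\le e^{-\lambda\delta nd/2}+\rho_n(\cG)^{-2}\,\E_{\rho_n\otimes\rho_n}[W\1_\cE]\le e^{s^2}+o(1).
\]

\step{Step 2. Project onto disjoint cycles.}
Let $M_{i,j}$ be the sum of $Y_\Gamma$ over all vertex-disjoint unions of $i$ triangles and $j$ four-cycles. It has $(1+o(1))n^{3i+4j}/(6^i8^ji!j!)$ terms. For fixed $m$, set
\[
 \Pi_m=\sum_{i+j\le m}(\tr\Kop^3)^i(\tr\Kop^4)^jM_{i,j}.
\]
Orthonormality and \eqref{eq:cycle} give $\E_{\Qq_n}L_n\Pi_m=\|\Pi_m\|_2^2\to\sum_{j\le m}s^{2j}/j!$. Since $|\Pi_m|$ is bounded by a power of $n$, we may replace $L_n$ by $\overline L$ in the first expectation at cost $o(1)$. Therefore
\begin{equation}
 \limsup_n\|\overline L-\Pi_m\|_2^2\le\sum_{j>m}s^{2j}/j!.
 \label{eq:projection}
\end{equation}

\step{Step 3. Identify the limit.}
We use Janson's limit theorem for signed subgraph counts \cite[Theorem~1]{Jan94}; see also \cite[Section~6.4]{JLR00}. For disjoint unions of cycles, with $np\to\infty$ and $\lim p<1$, it states that under $\Qq_n$, jointly in finitely many $(i,j)$,
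\[
 n^{-(3i+4j)/2}M_{i,j}\Rightarrow\frac{{\rm He}_i(G_3)\,{\rm He}_j(G_4)}{6^{i/2}8^{j/2}\,i!\,j!}.
\]
Here $G_3,G_4$ are independent standard normal variables, and ${\rm He}_i$ is the monic Hermite polynomial. In particular $(\widehat C_3,\widehat C_4)\Rightarrow(G_3,G_4)$. Now use $\sum_it^i{\rm He}_i(x)/i!=e^{tx-t^2/2}$, and let $n\to\infty$ and then $m\to\infty$ in \eqref{eq:projection}. This yields
\[
 L_n-\exp\bigl(\tau_3\widehat C_3/\sqrt6+\tau_4\widehat C_4/\sqrt8-s_n^2/2\bigr)=o_{\Qq_n}(1).
\]
The exponent is tight, so \eqref{eq:expansion} follows. By bounded convergence,
\[
 \TV(\Pp_n,\Qq_n)=\E_{\Qq_n}(1-L_n)_+\to\E(1-e^{sG_3-s^2/2})_+=2\Phi(s/2)-1 .
\]

\subsection{Strong detection and completion of the proofs}

\begin{proof}[Proof of Theorem~\ref{thm:free}]
Let $d\Pp^\pi=L^\pi d\Qq_n$. Proposition~\ref{prop:tilt} with $\lambda=0$ gives $(nd)^{-1}\log L^\pi\to\psi(1)$ under $\Pp^\pi$. We have $L_n\ge\rho_n(\cG)L^\pi$ and $\Pp^\pi\{L_n>2L^\pi\}\le\|L_n-L^\pi\|_1\to0$. Since $\TV(\Pp_n,\Pp^\pi)\to0$, the theorem follows.
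\end{proof}

\begin{proof}[Completion of Theorem~\ref{thm:main}]
We now drop \eqref{eq:limits}. It suffices to argue along subsequences. Since $\Lambda_n\asymp\sum_kr_{k,n}$, we can restore \eqref{eq:limits} whenever $\Lambda_n$ is bounded. Thus Section~\ref{subsec:below} proves (i) for bounded $s_n$.

If $\Lambda_n\to\Lambda\in(1,\infty)$, then $\psi(1)>0$. The event $\{\log L_n\ge\psi(1)nd/2\}$ has $\Pp_n$-probability tending to one by Theorem~\ref{thm:free}. Its $\Qq_n$-probability tends to zero by Markov's inequality.

For the unbounded cases, keep each $A_{ij}$ with probability $c_n$, and otherwise resample it from ${\rm Bernoulli}(p)$. This fixes $\Qq_n$, replaces $\kappa$ by $c_n\kappa$, preserves \eqref{eq:assumption}, and cannot increase total variation. If $\Lambda_n\to\infty$, take $c_n^2=2/\Lambda_n$ and apply the previous paragraph. If $\Lambda_n$ is bounded and $s_n\to\infty$, choose $c_n$ so that the new value of $s_n$ is a given constant $s$. Then $c_n\to0$, so the case already proved gives $\liminf\TV\ge2\Phi(s/2)-1$. Letting $s\to\infty$ completes (i) and (ii).
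\end{proof}

\begin{proof}[Proofs of the corollaries]
For a pure layer, $\Lambda_n=r_{k,n}/r_k^\star$, $\tau_3^2=(r_{k,n}d)^3/N_k$, and $\tau_4=(r_{k,n}d)^2/N_k$. This gives Corollary~\ref{cor:pure}.

For Corollary~\ref{cor:smooth}, write $K$ as its fifth-order Taylor polynomial at zero plus $t^6$ times a continuous function. Approximating that function uniformly gives a fixed polynomial $\widetilde K:[-1,1]\to(0,1)$ with $|K(t)-\widetilde K(t)|\le t^6$. By an edgewise coupling, passing to $\widetilde K$ changes both graph laws by $O(n^2/d^3)=o(1)$ in total variation. For $\widetilde K$ we have $p\to K(0)$ and $\beta_1\sqrt{p(1-p)}\to K'(0)$. Moreover $\tau_3=n^{3/2}\beta_1^3/d^2+o(1)$, $\tau_4\to0$, and $\Lambda_n\to0$. Theorem~\ref{thm:main} now applies.
\end{proof}

\section{Discussion}

Up to subsequences, Theorem~\ref{thm:main} omits only the case in which $\Lambda_n\to1$ and $s_n$ stays bounded. There the limits of the parameters do not determine the answer, as \cite{LL26b} observed for the cubic kernel. For example, take $p=1/2$, $\kappa=\beta Z_4$, $n\gg d^5$, and any $v\in(0,1)$. By continuity in $\beta$ and Corollary~\ref{cor:pure}, we can choose $\beta_n$ with $\TV=v$, and the same corollary then forces $\Lambda_n\to1$. We do not determine the width of this window.

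Our proofs use a fixed degree $\ell$ and a polynomial lower bound on $np$. Growing degrees and sparser graphs are not covered. It also remains open whether a polynomial-time test is strongly consistent when $\liminf\Lambda_n>1$ and $s_n$ is bounded.

\appendix

\section{Regularity and exponential-moment bounds}
\label{app:regular}

\begin{proof}[Proof of Lemma~\ref{lem:regular}]
Since $\E Z_k(X_1,X_2)^2=1/N_k$, (H) and Markov's inequality show that \eqref{eq:R1} fails with negligible probability. The bound by $\mu$ follows from $\beta_k^2/N_k\le\tau_2/n$. The matrix Chernoff inequality \cite[Section~5]{Tro12} gives
\begin{equation}
 \Prob\{\|U_k\|_\op^2\ge t\}\le N_k\exp\{-\lambda t+(e^\lambda-1)n/N_k\},\qquad\lambda>0 .
 \label{eq:chernoff}
\end{equation}
The choice $\lambda=1$ handles \eqref{eq:R2}.

Let $k\in\cA$. Then $n/N_k=r_{k,n}d/\beta_k^2\ge cd$. Also $n/N_k\ge cn/d^\ell$, so $n/N_k\ge cn^{1/(\ell+1)}$. Hence \eqref{eq:R2} implies $\|U_k\|_\op^2\le3n/N_k$.

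For a unit vector $v$, put $y_i=N_k\langle v,u_k(X_i)\rangle^2$. Fix $M,\eta>0$. By \eqref{eq:chernoff} with small $\lambda$, outside a negligible event $\sum_iy_i\le(1+\eta)n$ for all $v$. By (H), $\E\min(y_i,M)\ge1-C/M$. Symmetrization and contraction give
\[
 \E\sup_v\Bigl|\frac1n\sum_i\min(y_i,M)-\E\min(y_1,M)\Bigr|\le C\sqrt{MN_k/n}\to0 .
\]
By bounded differences, this supremum exceeds $\eta$ with probability at most $e^{-cn}$. Outside these events,
\[
 \sum_{i\in E}y_i\le M|E|+\sum_i\{y_i-\min(y_i,M)\}\le M|E|+(2\eta+C/M)n
\]
for all $v$ and $E$. Choosing $M$ large, and then $\eta,\alpha$ small, proves \eqref{eq:R3}.

Finally, \eqref{eq:R2} bounds the left side of \eqref{eq:cross} by
\[
 2d\sqrt{r_{k,n}r_{l,n}N_k/N_l}+C\min\{1,d^{\ell+1}/n\}\log^2(nd).
\]
The second term is $O(\log^2d)$ if $n\le d^{2\ell+2}$, and $o(1)$ otherwise. This proves \eqref{eq:cross}.
\end{proof}

The next lemma and its proof are those of \cite[Appendix~A]{LL26b}, stated for general degree.

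\begin{lemma}[Exponential moments of polynomials]
\label{lem:mgf}
There is $c_0>0$ with the following property. Let $f$ be a polynomial on one sphere or a product of two, of degree at most $\ell$ in each variable. If $\E f=0$ and $\|f\|_\infty\le c_0d$, then $\log\E e^f\le C\|f\|_2^2$.
\end{lemma}

\begin{proof}
Along great circles, $f$ is a trigonometric polynomial of degree at most $\ell$ in each angle. Bernstein's derivative inequality gives
\begin{equation}
 \|\nabla f\|+\|\nabla^2f\|_\op\le C\|f\|_\infty .
 \label{eq:bernstein}
\end{equation}
Let $\E_t$ denote expectation under the law tilted by $e^{tf}$, $0\le t\le1$. The Ricci curvature is $d-2$. For small $c_0$, the criterion of \cite{BE85} therefore gives ${\rm Var}_t\,\varphi\le(C/d)\E_t\|\nabla\varphi\|^2$. Put $G=\|\nabla f\|^2$, so that $\|\nabla G\|^2\le Cd^2G$. Then $\partial_t\E_tG={\rm Cov}_t(G,f)\le C\E_tG$. The Laplacian eigenvalues involved are $O(d)$, so $\E_0G\le Cd\|f\|_2^2$. Hence ${\rm Var}_tf\le C\|f\|_2^2$ on $[0,1]$, and two integrations in $t$ finish the proof.
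\end{proof}

\section{Variational analysis}
\label{app:variational}

This appendix proves Proposition~\ref{prop:tilt}. We solve a Gaussian model with prior $\pi$ and then compare it with the graph.

\subsection{Gaussian observations}

For $x\in\cG$, define a vector $V(x)=(V_0,V_1,\dots,V_\ell)$ by
\[
 V_0=\Bigl(\sqrt{r_kdN_k/(2n)}\;U_kU_k^{\mathsf T}\Bigr)_{k\in\cA},\qquad
 V_k=\sqrt d\,\bigl(u_k(x_i)\bigr)_{i\le n}\quad(k\ge1).
\]
Then $\langle V_0(x),V_0(x')\rangle=nd\,O(x,x')$ and $\|V\|^2\le Cnd$. Because $\|U_k\|_\op^2\le3n/N_k$ for active $k$, the map $V$ is $C\sqrt d$-Lipschitz on $\cG$.

Let $X\sim\pi$, and let $g$ be an independent standard Gaussian vector. For $B\succeq0$, let $\mathcal D(B)$ be the relative entropy of $B^{1/2}V(X)+g$ with respect to $g$. Let $M(B)=\E\widehat V\widehat V^{\mathsf T}$, where $\widehat V$ is the posterior mean of $V(X)$. For any bounded signal, $\mathcal D$ is continuous and convex, and
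\begin{equation}
 \nabla\mathcal D(B)=\tfrac12M(B),\qquad M(B)\preceq M(B')\ \text{ if }B\preceq B';
 \label{eq:immse}
\end{equation}
see \cite{PP09,RPD18}. Derivatives at the boundary are one-sided. The monotonicity holds because the observation at $B'$ amounts to independent observations at $B$ and $B'-B$.

For square matrices $S,S'$ of bounded operator norm, put
\[
 \Psi(S,S')=\log\int\exp\bigl\{\langle S'V(X)+g,SV(x)\rangle-\tfrac12\|SV(x)\|^2\bigr\}d\pi(x).
\]

\begin{lemma}[Mismatched log-likelihood]
\label{lem:mismatch}
We have $\E\Psi(S,S')\le\mathcal D(S'^{\mathsf T}S')$, with equality if $S'=S$. For fixed $\eta>0$, each of $\Psi$ and $\E_g\Psi$ is within $\eta nd$ of $\E\Psi$ with probability at least $1-Ce^{-cnd}$. The constants depend on $S,S'$ only through a bound on their operator norms.
\end{lemma}

\begin{proof}
The variable $e^\Psi$ is a probability density relative to the law of $g$, evaluated at $S'V(X)+g$. The first claim is therefore Gibbs' inequality.

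The function $\Psi$ is $C\sqrt{nd}$-Lipschitz in $g$, so Gaussian concentration applies given $X$. The function $\E_g\Psi$ is $Cd\sqrt n$-Lipschitz on $\cG$. Extend it to $(\Sph^{d-1})^n$ with the same constant. By (C) and $\pi\le2\rho_n$, it has Gaussian tails of scale $C\sqrt{nd}$ about a constant under $\pi$, and hence about its mean.
\end{proof}

For $\gamma\in[0,\infty)^{\ell+1}$, let $B_\gamma$ act on the block $V_k$ as $\gamma_kI$, and set $F_n(\gamma)=\mathcal D(B_\gamma)/(nd)$. These functions are convex, uniformly Lipschitz, and zero at the origin. Let $F$ be any locally uniform subsequential limit, and work along that subsequence.

Let $x$ be a draw from the posterior at $B_\gamma$. By \eqref{eq:immse} and the tower property,
\begin{equation}
 2\partial_0F_n=\E\,O(X,x),\qquad z_k:=2\partial_kF_n=\E\,\frac1n\sum_iZ_k(X_i,x_i)\in[0,1]\quad(k\ge1).
 \label{eq:derivatives}
\end{equation}

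\subsection{Concentration of the overlaps}

\begin{lemma}[Scalar overlaps]
\label{lem:overlap}
Suppose that $F$ is differentiable at $\gamma\in(0,\infty)^{\ell+1}$, and put $q=2\partial_1F(\gamma)$. Then
\[
 \partial_0F(\gamma)=\xi(q)/4,\qquad \partial_kF(\gamma)=q^k/2\quad(1\le k\le\ell).
\]
\end{lemma}

\begin{proof}
Step 1 controls one linear statistic of the overlap. Steps 2 and 3 apply that bound to two families of $e^{o(nd)}$ statistics.

\step{Step 1. Trap a matrix perturbation between scalar ones.}
Fix $k\ge1$ and $\eta>0$. Let $G_1,\dots,G_n$ be deterministic $N_k\times N_k$ matrices of operator norm at most one, and put $\overline G=(nN_k)^{-1}\sum_i\tr G_i$. We claim that, uniformly in these matrices,
\begin{equation}
 \Prob\Bigl\{\frac1n\sum_i\langle G_iu_k(X_i),u_k(x_i)\rangle>z_k\overline G+\eta\Bigr\}\le Ce^{-cnd}.
 \label{eq:linear}
\end{equation}
Let $G$ act as $\bigoplus_iG_i$ on $V_k$ and as zero on the other blocks. For $0<\lambda<\gamma_k/6$, take $S=B_\gamma^{1/2}$ and $S'=S+\lambda\gamma_k^{-1/2}G$. Then
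\[
 S'^{\mathsf T}S'=B_\gamma+\Delta,\qquad
 \Delta=\lambda(G+G^{\mathsf T})+\lambda^2G^{\mathsf T}G/\gamma_k,\qquad\|\Delta\|_\op\le3\lambda .
\]
Let $\gamma^\pm$ be $\gamma$ with $\gamma_k$ replaced by $\gamma_k\pm3\lambda$, and put $z_k^\pm=2\partial_kF_n(\gamma^\pm)$. By \eqref{eq:immse},
\[
 M(B_{\gamma^-})\preceq M(B_\gamma+t\Delta)\preceq M(B_{\gamma^+}),\qquad0\le t\le1 .
\]
Consider the $n$ diagonal blocks of $M(B_\gamma)$ that belong to the vectors $u_k(x_i)$. Permutation invariance makes them equal. They are symmetric and commute with an irreducible representation, so each equals $dz_kI/N_k$. The same holds at $\gamma^\pm$. Hence the corresponding blocks of $M(B_\gamma+t\Delta)$ are within $d(z_k^+-z_k^-)/N_k$ of $dz_kI/N_k$ in operator norm. Only these blocks enter $\tr(M\Delta)$, and therefore
\[
 \mathcal D(B_\gamma+\Delta)-\mathcal D(B_\gamma)
 =\frac12\int_0^1\tr\{M(B_\gamma+t\Delta)\Delta\}\,dt
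 \le\lambda nd\Bigl\{z_k\overline G+\frac\lambda{2\gamma_k}+\frac32(z_k^+-z_k^-)\Bigr\}.
\]
Bound $z_k^\pm$ by difference quotients of the convex function $F_n$ over adjacent intervals of length $3\lambda$. Differentiability of $F$ at $\gamma$ then gives $\limsup_n(z_k^+-z_k^-)\to0$ as $\lambda\downarrow0$. Fix $\lambda$ so that the last two terms in braces sum to at most $\eta/4$.

By Lemma~\ref{lem:mismatch}, with probability at least $1-Ce^{-cnd}$,
\[
 \Psi(S,S')-\Psi(S,S)\le\lambda nd\,(z_k\overline G+\eta/2).
\]
The left side is the logarithm of the posterior average over $x$ of $\exp\{\lambda d\sum_i\langle G_iu_k(X_i),u_k(x_i)\rangle\}$. Markov's inequality proves \eqref{eq:linear}.

\step{Step 2. Relate the layers.}
Apply \eqref{eq:linear} with $k=1$ to all $2^n$ choices $G_i=\pm I$. Since $d\to\infty$, a union bound shows that $n^{-1}\sum_i|\langle X_i,x_i\rangle-z_1|\to0$ in probability. Convexity gives $\nabla F_n(\gamma)\to\nabla F(\gamma)$, so $z_1\to q$. As $Z_k(t)\to t^k$ uniformly, \eqref{eq:derivatives} yields $z_k\to q^k$.

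\step{Step 3. Control the full overlap matrix.}
Fix $k\in\cA$ and write $N=N_k$. Each value of $R_k$ is an average of matrices of Hilbert--Schmidt norm one. Sampling $m$ of them independently shows that it lies within $m^{-1/2}$ of an $m$-term average. Take $m=\lceil16N/\eta^2\rceil$, and move the $2m$ points involved to a net of the sphere of mesh $c\eta/\sqrt N$. This covers $R_k(\cG\times\cG)$ by $\exp(C_\eta Nd\log d)$ balls of radius $\eta/(2\sqrt N)$. Consequently this set contains an $\eta/\sqrt N$-net of at most that size. The size is $e^{o(nd)}$, because $n/N\ge cd$.

For a net point $R'$, put $D'=R'-z_kI/N$. Then $N\|D'\|_\op\le4$, so \eqref{eq:linear} applies with every $G_i^{\mathsf T}=ND'/4$. Write $D=R_k(X,x)-z_kI/N$. With probability tending to one, $N\langle D',D\rangle_\HS\le4\eta$ for all net points. Taking the nearest one and using $\sqrt N\|D\|_\HS\le4$ gives $N\|D\|_\HS^2\le8\eta$.

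Since $\eta$ is arbitrary, $N\|R_k(X,x)\|_\HS^2\to q^{2k}$ in probability, and also in mean by boundedness. Now \eqref{eq:derivatives} gives $\partial_0F(\gamma)=\xi(q)/4$.
\end{proof}

\subsection{The variational formula}

\begin{lemma}[Gaussian free energy]
\label{lem:hopf}
For every $t\ge0$, we have $F_n(t,0,\dots,0)\to\psi(t)$.
\end{lemma}

\begin{proof}
It suffices to identify the subsequential limit $F$. We omit trailing zero arguments.

\step{Step 1. The initial condition.}
At $\gamma=(0,v)$ the observations are $y_i=\sqrt{vd}\,X_i+g_i$, and $1-z_1$ is the minimum mean squared error per vertex. The loss is bounded, so replacing $\pi$ by $\rho_n$ changes this error by $o(1)$. Under $\rho_n$, the posterior mean of $X_i$ is parallel to $y_i$, and $\langle X_i,y_i\rangle/\|y_i\|\to\sqrt{v/(1+v)}$ in probability. Thus $z_1\to v/(1+v)$, and $F(0,v)=\{v-\log(1+v)\}/2$. It follows that
\begin{equation}
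 \inf_{v\ge0}\{F(0,v)-qv/2\}=\tfrac12\{\log(1-q)+q\},\qquad0\le q\le1 .
 \label{eq:legendre}
\end{equation}

\step{Step 2. The upper bound.}
Let $\gamma$ and $q$ be as in Lemma~\ref{lem:overlap}. Evaluating the tangent plane of $F$ at the point $(0,v)$ gives
\[
 F(\gamma)\le F(0,v)-\frac{qv}2+\frac{\gamma_0}4\xi(q)+\frac12\sum_{k\ge1}\gamma_kq^k .
\]
By \eqref{eq:legendre}, $F(\gamma)\le\psi(\gamma_0)+\frac12\sum_{k\ge1}\gamma_k$. Points of differentiability are dense, so $F(t)\le\psi(t)$ by continuity.

\step{Step 3. The lower bound.}
Fix $q_0\in[0,1)$ and put $b=\xi'(q_0)/2$. Since $\xi$ is convex, Lemma~\ref{lem:overlap} gives, almost everywhere,
\[
 \partial_0F-b\,\partial_1F=\tfrac14\{\xi(q)-\xi'(q_0)q\}\ge\tfrac14\xi(q_0)-\tfrac12bq_0 .
\]
Integrate along almost every translate, into the open orthant, of the segment from $(0,bt)$ to $(t,0)$. Letting the translation tend to zero yields
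\[
 F(t)\ge F(0,bt)-q_0bt/2+t\xi(q_0)/4 .
\]
Apply \eqref{eq:legendre} and maximize over $q_0$.
\end{proof}

\subsection{Bernoulli--Gaussian comparison}

\begin{proof}[Proof of Proposition~\ref{prop:tilt}]
Let $\Psi_\lambda$ be the logarithm of the tilted integral, and let $S$ be the projection onto the block $V_0$. We show that, uniformly for $X\in\cG$,
\begin{equation}
 \E(\Psi_\lambda\mid X)=\E_g\Psi\bigl(S,(1+\lambda)S\bigr)+o(nd).
 \label{eq:comparison}
\end{equation}

\step{Step 1. Replace the edges.}
For $e=\{i,j\}$, put $b(x)=\kappa(x_i,x_j)$ and $b^0=b(X)$. Both are at most $\mu$ in absolute value. One edge at a time, replace the factor $1+Y_eb(x)$ by $\exp\{(g_e+b^0)b(x)-b(x)^2/2\}$, with independent standard normal $g_e$. Let $\langle\cdot\rangle$ be the normalized average over $x$ formed from all the other factors.

We have $\E Y_e=b^0$, $\E Y_e^2=1+O(\mu/\sqrt p)$, and $|Y_e|\le C/\sqrt p$. By Taylor's formula and \eqref{eq:mu}, both $\E\log(1+Y_e\langle b\rangle)$ and $\E\log\langle e^{(g_e+b^0)b-b^2/2}\rangle$ equal
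\[
 b^0\langle b\rangle-\tfrac12\langle b\rangle^2+O(\mu^3/\sqrt p).
\]
The total error is $O(n^2\mu^3/\sqrt p)=O(nd\cdot n^{-22\epsilon})$.

\step{Step 2. Separate the layers.}
The exponent is now a centered Gaussian process with covariance $H$, plus $H(X,x)-H(x,x)/2+\lambda nd\,O(X,x)$. By \eqref{eq:W},
\[
 H(x,x')=\frac12\sum_{k,l}\beta_k\beta_l\|U_k(x)^{\mathsf T}U_l(x')\|_\HS^2-\frac n2\kappa(1)^2 .
\]
In each term, bound the factor of higher degree in operator norm and the other by its Hilbert--Schmidt norm $\sqrt n$. By \eqref{eq:cross}, all terms except those with $k=l\in\cA$ are $o(nd)$. Thus $\Delta:=H-nd\,O$ is $o(nd)$ uniformly on $\cG\times\cG$, whatever the signs of the $\beta_k$.

Replacing $H$ by $nd\,O$ in the deterministic terms costs $o(nd)$. Next interpolate linearly between the two covariances. By Gaussian integration by parts, the derivative of the expected logarithm is half the average of $\Delta(x,x)-\Delta(x,x')$ over two Gibbs samples. This is also $o(nd)$, and \eqref{eq:comparison} follows.

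\step{Step 3. Apply concentration.}
Changing one edge changes $\Psi_\lambda$ by at most $C\mu/\sqrt p\le Cn^{-24\epsilon}$. By bounded differences, a deviation of $\eta nd/3$ from $\E(\Psi_\lambda\mid X)$ has negligible probability. Combine this with \eqref{eq:comparison} and Lemmas~\ref{lem:mismatch} and~\ref{lem:hopf}. For the lower bound on $\log L^\pi=\Psi_0$, use the equality case of Lemma~\ref{lem:mismatch}.
\end{proof}

\section{A local partition-function bound}
\label{app:local}

This appendix proves Proposition~\ref{prop:local}, so $\tau_3$ and $\tau_4$ are bounded. The samples $X,X'$ are independent with law $\rho_n$. Put
\[
 \theta=n\|\Kop\|_\op^2,\qquad\zeta=n^\epsilon T/\sqrt n,\qquad t_\star=n\zeta^2=n^{2\epsilon}T^2 .
\]
We first show that $W\1_\cE$ has $L^2$ norm at most $e^{Ct_\star}$. This allows us to discard events of much smaller probability. On what remains, a recursion in the number of vertices gives the exact constant.

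\subsection{Parameter bounds and a coarse estimate}

\begin{lemma}[Parameter bounds]
\label{lem:parameters}
We have $1\notin\cA$, $\theta^2\le C/d$, and $T\le Cn^{3/10}$. Each of
\begin{equation}
 n\zeta^6,\qquad T^2/n,\qquad n(\theta\zeta)^3,\qquad T\theta\zeta,\qquad T\zeta^2,\qquad n\theta^2\zeta^4
 \label{eq:small}
\end{equation}
is $O(n^{-1/50})$.
\end{lemma}

\begin{proof}
Let $t_k=dr_{k,n}\le C\min\{d,n/d^k\}$, with $t_k=0$ for $k>\ell$. Then
\[
 \tau_3=\sum_k{\rm sgn}(\beta_k)\,t_k^{3/2}N_k^{-1/2},\qquad\tau_4=\sum_kt_k^2/N_k\ge d\theta^2 .
\]
The bound on $\tau_4$ gives $\theta^2\le C/d$ and $t_1\le C\sqrt d$, so $r_1=0$. The terms of $\tau_3$ with $k\ge3$ are bounded, and hence $|t_1^{3/2}d^{-1/2}-t_2^{3/2}N_2^{-1/2}|\le C$. It follows that $t_2\le Cd^{5/6}$ and $t_1\le C\max\{d^{1/3},t_2\}$.

Now $t_k^3/n\le Ct_k^2/d^k$. This is at most $Cd^{-1/3}$ for $k\ge2$, and also for $k=1$ when $t_1\le Cd^{1/3}$. In the remaining case $t_1\le Ct_2$. Thus $\tau_2^3/n\le C\min\{d^{-1/3},d^3/n\}\le Cn^{-1/10}$. The bounds \eqref{eq:small} follow by substituting $T\le Cn^{3/10}$, $\theta^2T\le C$, and $\epsilon\le1/100$.
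\end{proof}

\begin{lemma}[Coarse bound at small overlap]
\label{lem:coarse}
If $\eta_0$ is small enough, there is $\delta>0$ such that $\E[W^2\1_\cE]\le e^{Ct_\star}$.
\end{lemma}

\begin{proof}
Let $H_{lk}=\sum_{i<j}h_{ij}$, where $h_{ij}=\beta_l\beta_kZ_l(X_i,X_j)Z_k(X_i',X_j')$. By $W\le e^H$ and H\"older's inequality, it suffices to bound $\E[e^{2\ell^2H_{lk}}\1_\cE]$ for each pair $(l,k)$. By symmetry of the two samples, assume $k\le l$. Fix $X\in\cG$. We call the case $k=l\in\cA$ \emph{diagonal}.

\step{Step 1. Split the vertices.}
Take independent uniform signs $\varepsilon_i$, and let $I=\{i:\varepsilon_i=1\}$ and $J=[n]\setminus I$. Then
\[
 H_{lk}=2\sum_{i\in I,\,j\in J}h_{ij}+\sum_{i<j}\varepsilon_i\varepsilon_jh_{ij}.
\]
On $\cE$ we have $|h_{ij}|\le n^{2\epsilon}T/n$. By Chebyshev's inequality, the last sum is at most $2t_\star$ with probability at least $7/8$.

Put $R_I=n^{-1}\sum_{i\in I}u_k(X_i)u_k(X_i')^{\mathsf T}$. Averaging over the signs, $\E_\varepsilon\|R_I-R_k/2\|_\HS^2=1/(4n)$. In the diagonal case, let $\mathcal F=\{N_k\|R_I\|_\HS^2\le2\delta/r_k\}$. Since $N_k/n\to0$, this event has sign probability at least $3/4$ on $\cE$. In the other cases, let $\mathcal F$ be the sure event.

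Define $B=4\ell^2\beta_k\beta_lU_l(X)U_l(X)^{\mathsf T}$ and $v_j=\sum_{i\in I}B_{ij}u_k(X_i')$. We have shown that
\[
 e^{2\ell^2H_{lk}}\1_\cE\le2e^{4\ell^2t_\star}\,\E_\varepsilon\Bigl[\1_{\mathcal F}\exp\sum_{j\in J}\langle v_j,u_k(X_j')\rangle\Bigr].
\]
Fix the signs. The event $\mathcal F$ and the fields $v_j$ depend on $X'$ only through $(X_i')_{i\in I}$.

\step{Step 2. Integrate the points in $J$.}
Let $E^*=\{j\in J:\|v_j\|>c_0d\}$. For $j\notin E^*$, use Lemma~\ref{lem:mgf}. For $j\in E^*$, use $\langle v_j,u_k\rangle\le\|v_j\|^2/(c_0d)$. The integral is at most $\exp(\varphi^2+\varphi_{E^*}^2)$, where
\[
 \varphi^2=\frac C{N_k}\sum_{j\in J}\|v_j\|^2,\qquad\varphi_E^2=\frac1{c_0d}\sum_{j\in E}\|v_j\|^2 .
\]
By \eqref{eq:cross} and $1\notin\cA$, we have $\Lip(\varphi)^2\le C\|B\|_\op^2/N_k=o(d)$. By \eqref{eq:R1}, $\E\varphi^2\le(C/N_k)\sum_{i\ne j}B_{ij}^2\le Ct_\star$. Hence (C) gives $\E e^{2\varphi^2}\le e^{Ct_\star}$. By Cauchy--Schwarz, it remains to show that $\E[\1_{\mathcal F}\exp(2\varphi_{E^*}^2)]\le C$.

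\step{Step 3. Sum over the sets of large fields.}
For a fixed nonempty $E\subseteq J$,
\[
 \Lip(\varphi_E)^2\le\eta_Ed,\qquad\eta_E:=C\beta_k^2\beta_l^2\|U_l\|_\op^2\|U_{l,E}\|_\op^2/d^2 .
\]
Outside the diagonal case, $\eta_E=o(1)$ for all $E$ by \eqref{eq:cross}. In the diagonal case $v_j=4\ell^2\beta_k^2nR_I^{\mathsf T}u_k(X_j)$, so on $\mathcal F$,
\[
 (c_0d)^2|E^*|\le\sum_j\|v_j\|^2\le C\beta_k^4n^2\|U_k\|_\op^2\|R_I\|_\HS^2\le C\delta nd^2 .
\]
Choose $\delta$, depending on $\eta_0$, so that this forces $|E^*|\le\alpha n$. Then \eqref{eq:R3} gives $\eta_E\le C\eta_0$ for every possible value $E$ of $E^*$. In all cases, $\eta_E$ is as small as we wish for the sets that occur.

Next, $\sum_iB_{ij}^2\le C\beta_k^2\beta_l^2\|U_l\|_\op^2\le Cd$, so $\E\varphi_E^2\le C|E|$. On $\{E^*=E\}$, however, $\varphi_E^2\ge c_0d|E|$. By (C), $\Prob\{\varphi_E^2\ge t\}\le2e^{-ct/\eta_E}$ for $t\ge c_0d|E|$. For small $\eta_0$, integration gives
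\[
 \E\bigl[\1_{\mathcal F\cap\{E^*=E\}}\exp(2\varphi_E^2)\bigr]\le C\exp(-cd|E|/\eta_E).
\]
Put $y=|E|/n$. From $\|U_{l,E}\|_\op^2\le|E|$, \eqref{eq:cross}, and $|\beta_k\beta_l|\le Cd^{\ell+1}/n$, we get $\eta_E\le Cd^\ell y$. Treating $y\le d^{-2\ell}$ and $y>d^{-2\ell}$ separately shows that $\eta_E\log(e/y)\le C\log d$. The last display is thus at most $C(en/|E|)^{-2|E|}$. There are at most $(en/m)^m$ sets of size $m$, so the sum over $E$ is bounded.
\end{proof}

\subsection{Bounds for partial sums}

Regard $w_i=(X_i,X_i')$ as independent uniform points of $\Sph^{d-1}\times\Sph^{d-1}$, and define
\[
 h\bigl((x,x'),(y,y')\bigr)=\kappa(x,y)\kappa(x',y').
\]
The corresponding operator is $\hop=\Kop\otimes\Kop$. Let $h^{(j)}$ be the kernel of $\hop^j$. Then
\begin{equation}
 \hop1=0,\quad\|\hop\|_\op=\frac\theta n,\quad h^{(j)}(w,w)=\frac{\tau_j^2}{n^j},\quad
 \|h^{(j)}(w,\cdot)\|_2=\frac{\tau_{2j}}{n^j}
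 \label{eq:hnorms}
\end{equation}
for every $w$. Also $|\tau_j|\le\theta^{(j-4)/2}\tau_4\to0$ for $j\ge5$.

Put $f_m(w)=\sum_{i\le m}h(w,w_i)$ and $d'=d/\log\min(n,d)$. Let $\cP_m$ be the event that the first $m$ points of both samples satisfy \eqref{eq:R1}, and let
\[
 \Omega_m=\cP_m\cap\{\|f_j\|_2\le\zeta\text{ and }\|f_j\|_\infty\le d'\text{ for all }j\le m\}.
\]

\begin{lemma}[Exceptional partial sums]
\label{lem:partial}
There is $\omega_n\to\infty$ such that $\Prob(\cP_m\setminus\Omega_m)\le e^{-\omega_nt_\star}$ for all $m\le n$.
\end{lemma}

\begin{proof}
Since $t_\star\ge n^{2\epsilon}$, a union bound reduces the claim to the two conditions on a single $f_m$.

\step{Step 1. The $L^2$ norm.}
Let $g$ be a bounded symmetric kernel with $\E g(w,w_1)=0$ for all $w$. The inequality of Gin\'e, Lata\l a, and Zinn \cite[Section~3]{GLZ00}, together with decoupling \cite{dlPM95}, bounds $\Prob\{|\sum_{i<j\le m}g(w_i,w_j)|\ge t\}$ by
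\[
 C\exp\Bigl[-c\min\Bigl\{\frac{t^2}{n^2\|g\|_2^2},\ \frac t{n\|g\|_\op},\
 \Bigl(\frac{t^2}{n\sup_w\|g(w,\cdot)\|_2^2}\Bigr)^{1/3},\ \Bigl(\frac t{\|g\|_\infty}\Bigr)^{1/2}\Bigr\}\Bigr].
\]
Under \eqref{eq:R1}, the kernel of $\Kop^2$ at two distinct sample points is at most $n^\epsilon\sum_k\beta_k^2N_k^{-3/2}\le Cn^{\epsilon-1}$ in absolute value. Thus $|h^{(2)}(w_i,w_j)|\le Cn^{2\epsilon-2}$ on $\cP_m$.

Let $g$ be $nh^{(2)}\1\{|h^{(2)}|\le Cn^{2\epsilon-2}\}$ minus its mean. By rotation invariance, the law of $g(w,w_1)$ does not depend on $w$. By (H) and \eqref{eq:hnorms}, $\|g-nh^{(2)}\|_2$ and the subtracted mean are negligible. Since
\[
 \|f_m\|_2^2=m\tau_2^2/n^2+2\sum_{i<j\le m}h^{(2)}(w_i,w_j),
\]
the event $\cP_m\cap\{\|f_m\|_2>\zeta\}$ implies $\sum_{i<j}g(w_i,w_j)\ge t_\star/5$. At this level the four terms in the minimum are at least constant multiples of
\[
 t_\star^2,\qquad t_\star/\{\theta^2+o(1)\},\qquad(nt_\star^2)^{1/3},\qquad(n^{1-2\epsilon}t_\star)^{1/2}.
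\]
Each is of larger order than $t_\star$, because $n^{2\epsilon}\le t_\star\le Cn^{3/5+2\epsilon}$.

\step{Step 2. The supremum norm.}
By \eqref{eq:bernstein}, there is a deterministic net of $C^d$ points on which $\max|f_m|\ge\|f_m\|_\infty/2$. Fix a net point $w=(x,x')$ and a constant $b\ge1+\sum_k|\beta_k|$.

The value $\kappa(x,X_i)$ is the inner product of $(|\beta_k|^{1/2}u_k(X_i))_k$ with a fixed vector of squared norm at most $b$. On $\cP_m$, the former vectors have squared norms at most $b$ and pairwise inner products at most $\mu$ in absolute value. For $J=\{i\le m:\kappa(x,X_i)^2>2b\mu\}$, it follows that
\[
 \sum_{i\in J}\kappa(x,X_i)^2\le b(b+|J|\mu)\le b^2+\frac12\sum_{i\in J}\kappa(x,X_i)^2 .
\]
This sum is thus at most $2b^2$, and the same holds for the second sample. Since $|h(w,w_i)|\le\max\{\kappa(x,X_i)^2,\kappa(x',X_i')^2\}$, the terms of $f_m(w)$ with $|h|>2b\mu$ contribute at most $4b^2$ in absolute value.

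The variables $h(w,w_i)\1\{|h(w,w_i)|\le2b\mu\}$ are independent. Their sum has variance at most $T^2/n$, and its mean is at most $T^2/(n\mu)=o(1)$ in absolute value. As $d'\to\infty$, Bernstein's inequality gives
\[
 \Prob(\cP_m\cap\{\|f_m\|_\infty>d'\})\le2C^d\exp[-c\min\{nd'^2/T^2,\ d'/\mu\}].
\]
We have $d'\ge d/\log n$ and $T\le Cn^{3/10}$. So both terms in the minimum are of larger order than $n^{2\epsilon}dT$, which is at least $c(t_\star+d)$.
\end{proof}

\subsection{The cavity recursion}

Define
\[
 W_m=\prod_{i<j\le m}\{1+h(w_i,w_j)\},\qquad P_m(w)=\prod_{i\le m}\{1+h(w,w_i)\}=\sum_{b\ge0}e_b(w).
\]
Here $e_b$ is the $b$th elementary symmetric polynomial in the numbers $h(w,w_i)$, so $e_1=f_m$. Put
\[
 \mathsf E_m[\,\cdot\,]=\E[W_m\1_{\Omega_m}\,\cdot\,],\qquad\cZ_m=\mathsf E_m[1],\qquad\cZ_m^*=\max_{0\le j\le m}\cZ_j\ge\cZ_0=1 .
\]

\begin{lemma}[Row expansion and cavity identity]
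\label{lem:cavity}
On $\Omega_m$, for fixed $q$ and $j$,
\begin{equation}
 \|P_m\|_q\le e^{C\zeta^2},\qquad\Bigl\|P_m-\sum_{b\le j}e_b\Bigr\|_2\le C\zeta^{j+1}.
 \label{eq:row}
\end{equation}
Let $1\le b\le5$, let $i_1,\dots,i_b\le m\le n$ be distinct indices, and let $|\Upsilon|\le C$. Up to a uniformly negligible multiple of $\cZ_{m-b}^*$,
\begin{equation}
 \mathsf E_m[\Upsilon(w_{i_1},\dots,w_{i_b})]=
 \mathsf E_{m-b}\,\E_v\Bigl[\Upsilon(v)\prod_{i<j\le b}\{1+h(v_i,v_j)\}\prod_{i\le b}P_{m-b}(v_i)\Bigr],
 \label{eq:cavity}
\end{equation}
where $v_1,\dots,v_b$ are new independent uniform pairs.
\end{lemma}

\begin{proof}
We have $0\le P_m\le e^{f_m}$ and $d'=o(d)$. Lemma~\ref{lem:mgf} therefore gives the first bound in \eqref{eq:row}.

Put $y=|f_m|+\{\sum_ih(\cdot,w_i)^2\}^{1/2}$. By (H), $\|y\|_q\le C_q\zeta$. For complex $z$, use $|1+zh|^2\le\exp(2h\operatorname{Re}z+|z|^2h^2)$. It gives $|\prod_i\{1+zh(w,w_i)\}|\le e^{3/2}$ on $|z|=1/y$, so Cauchy's estimate yields $|e_b|\le e^{3/2}y^b$. Treating $y\le1/2$ and $y>1/2$ separately, we obtain
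\[
 \Bigl|P_m-\sum_{b\le j}e_b\Bigr|\le C(1+P_m)y^{j+1}.
\]
H\"older's inequality completes \eqref{eq:row}.

Integrating the pairs in reverse order and using \eqref{eq:row} shows that $\E[W_m^2\1_{\Omega_m}]$ and $\E[W_m^2\1_{\Omega_{m-b}}]$ are at most $e^{Ct_\star}$. Both $W_m$ and $\cP_m$ are invariant under permutations. By Cauchy--Schwarz and Lemma~\ref{lem:partial}, replacing $\Omega_m$ by a permuted copy has a negligible effect on the left side of \eqref{eq:cavity}. We may thus assume that $i_1,\dots,i_b$ are the last $b$ indices.

The right side of \eqref{eq:cavity} is then the same integral over $\Omega_{m-b}$ in place of $\Omega_m$. The part of $\Omega_{m-b}\setminus\Omega_m$ inside $\cP_m$ is negligible by the same argument. Given the first $m-b$ pairs in $\Omega_{m-b}$, the event $\cP_m^c$ has negligible probability by (H), while the additional weight has bounded $L^2$ norm by \eqref{eq:row}. Its contribution is a negligible multiple of $\cZ_{m-b}$.
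\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:local}]
Since $\cE\subseteq\cP_n$, Lemmas~\ref{lem:coarse} and~\ref{lem:partial} give $\E[W\1_\cE]\le\cZ_n+o(1)$. We bound $\cZ_n$ recursively. All errors below are uniform in $m$ and in the choice of indices.

Let $\Gamma_b(v_1,\dots,v_b)=\E_w\prod_{i\le b}h(w,v_i)$, so that $\Gamma_1=0$ and $\Gamma_2=h^{(2)}$. Apply \eqref{eq:cavity} with $b=1$ and $\Upsilon=1$, and then \eqref{eq:row} with $j=5$. Because $n\zeta^6\to0$,
\begin{equation}
 \cZ_{m+1}=\cZ_m+\sum_{b=2}^5\ \sum_{i_1<\dots<i_b\le m}\mathsf E_m[\Gamma_b(w_{i_1},\dots,w_{i_b})]+o(1/n)\,\cZ_m^* .
 \label{eq:recursion}
\end{equation}
Step 1 discards the terms with $b\ge3$. Steps 2 and 3 evaluate the term $b=2$.

\step{Step 1. Three or more indices.}
Let $3\le b\le5$, and write $P=P_{m-b}$. Apply \eqref{eq:cavity} to $\Gamma_b$ and expand the product over pairs. This gives the terms
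\[
 I_G=\E_v\Bigl[\Gamma_b(v)\prod_{\{i,j\}\in G}h(v_i,v_j)\prod_iP(v_i)\Bigr],
\]
indexed by edge sets $G$ on $[b]$. We show that $n^{b+1}I_G\to0$ uniformly on $\Omega_{m-b}$. The function $\hop P=\hop(P-1)$ is a polynomial of bounded degree. Hence $\|\hop P\|_q\le C_q\theta\zeta/n$ by (H), \eqref{eq:hnorms}, and \eqref{eq:row}.

If $G$ is empty, then $I_G=\E_w(\hop P)^b$, and $n^{b+1}|I_G|\le Cn(\theta\zeta)^3$.

If $G=\{\{1,2\}\}$, put $\chi=(\hop P)^{b-2}$ and $Q(v_1,v_2)=\E_w[h(w,v_1)h(w,v_2)\chi(w)]$. Then $I_G=\E[h(v_1,v_2)P(v_1)P(v_2)Q(v_1,v_2)]$, and
\[
 \|Q\|_2^2=\E[\chi(w)\chi(w')h^{(2)}(w,w')^2]\le\|\chi\|_2^2\,\tau_4^2/n^4 .
\]
By H\"older's inequality and (H), $n^{b+1}|I_G|\le CT\theta\zeta$.

If $|G|\ge2$, use $\|\Gamma_b\|_2^2=\E\,h^{(2)}(w,w')^b\le Cn^{-2b}$. The same inequalities give $n^{b+1}|I_G|\le CT^2/n$.

All three bounds tend to zero by \eqref{eq:small}. The terms with $b\ge3$ in \eqref{eq:recursion} therefore sum to $o(1/n)\cZ_m^*$.

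\step{Step 2. Two indices.}
Let $j\in\{2,4\}$, and write $P=P_{m-2}=1+\phi$ and $f=f_{m-2}$. For $\Upsilon=h^{(j)}$, the inner expectation in \eqref{eq:cavity} is
\[
 \|\hop^{j/2}\phi\|_2^2+\frac{\tau_{j+1}^2}{n^{j+1}}(1+2\E\phi)+\E[h^{(j)}(v_1,v_2)h(v_1,v_2)\phi(v_1)\phi(v_2)].
\]
Here $\|\phi\|_2\le C\zeta$. By (H) and \eqref{eq:hnorms}, the last term is at most $Cn^{-j-1}T\zeta^2=o(n^{-j-1})$. For the first term,
\[
 n^{j+1}\|\hop^{j/2}\phi\|_2^2\le\theta^{j-2}n^3\|\hop\phi\|_2^2,\qquad
 n^3\|\hop(\phi-f)\|_2^2\le Cn\theta^2\zeta^4\to0 .
\]
Set $\mathcal V_m=n^3\,\mathsf E_m\|\hop f_m\|_2^2$. We conclude that, for distinct $i,i'\le m$,
\begin{equation}
 n^{j+1}\mathsf E_m[h^{(j)}(w_i,w_{i'})]\le\{\tau_{j+1}^2+o(1)\}\cZ_m^*+\{1+o(1)\}\theta^{j-2}\mathcal V_{m-2}.
 \label{eq:pair}
\end{equation}

\step{Step 3. Close the recursion.}
We have $\|\hop f_m\|_2^2=m\tau_4^2/n^4+\sum_{i\ne i'}h^{(4)}(w_i,w_{i'})$. Since $\tau_5\to0$, inequality \eqref{eq:pair} with $j=4$ gives
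\[
 \mathcal V_m\le\Bigl\{\frac mn\tau_4^2+o(1)\Bigr\}\cZ_m^*+2\theta^2\mathcal V_{m-2},
\]
where the last term is absent for $m<2$. As $\theta\to0$, induction gives $\mathcal V_m\le C\cZ_m^*$. Substituting this back gives $\mathcal V_m\le\{m\tau_4^2/n+o(1)\}\cZ_m^*$.

Now insert \eqref{eq:pair} with $j=2$ into \eqref{eq:recursion}. We obtain
\[
 \cZ_{m+1}^*\le\cZ_m^*\Bigl\{1+\frac{m^2}{2n^3}\tau_3^2+\frac{m^3}{2n^4}\tau_4^2+o(1/n)\Bigr\}.
\]
Multiplying over $m<n$ yields $\cZ_n\le\exp\{\tau_3^2/6+\tau_4^2/8+o(1)\}=e^{s^2}+o(1)$.
\end{proof}

\end{document}
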